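\documentclass[leqno,12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Q{\ensuremath{\mathbb{Q}}}
\def\P{\ensuremath{\mathbb{P}}}
\def\O{\ensuremath{\mathcal{O}}}
\def\J{\ensuremath{\mathcal{J}}}
\def\CC{\ensuremath{\mathcal{C}}}
\def\m{\ensuremath{\mathfrak{m}}}
\def\dv{\mathop{\mathrm{div}}\nolimits}

\title{Fujita's conjectures and syzygies for singular spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the equations and syzygies of a projective spherical
variety, with arbitrary singularities, are controlled by the degrees of
the embedding line bundle on curves.  In dimension $n$ and rank $r$,
degree at least $2(r+1)(2n-r)(p+1)$ on every curve implies property
$N_{p}$, and a similar bound makes the section ring Koszul.  This
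extends Gubeladze's theorem on lattice polytopes with long edges to all
spherical varieties and to higher syzygies.  An appendix extends the
toric forms of Fujita's conjectures, due to Fujino and Payne, to
spherical varieties with the same sharp bounds.
\end{abstract}

\section{Introduction}

A sufficiently positive line bundle is very ample, and with more
positivity the embedding becomes projectively normal, its ideal is
generated by quadrics, and its first syzygies are linear.  The last
three conditions are Green's properties $N_{0}$, $N_{1}$ and $N_{2}$,
and $N_{p}$ asks for $p$ linear steps in the minimal free resolution.
The difficulty is to say numerically how much positivity is enough.
For an ample divisor $A$ on a smooth $n$-dimensional variety, Fujita
conjectured that $K_{X}+(n+1)A$ is basepoint free and $K_{X}+(n+2)A$ is
very ample \cite{Fujita}, and Mukai's conjecture predicts $N_{p}$ for
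$K_{X}+(n+2+p)A$.  A proof of the first statement has recently appeared
\cite{OpenAI}, the second is open, and the third is false in general
\cite{Mukai}.

Toric varieties satisfy statements of a stronger kind.  The
singularities may be arbitrary, and the divisor need not be a multiple
of another Cartier divisor.  Only its degrees on curves matter.

\vspace{10 pt}

\noindent \textbf{The Toric Theorems} \emph{Let $X$ be a projective
toric variety of dimension $n$, and let $C$ range over its invariant
curves.}

(i) (Fujino \cite{Fujino}, Payne \cite{Payne}) \emph{Suppose $X
\not\cong \P^{n}$.  Let $\Delta$ be an invariant boundary such that
$K_{X}+\Delta$ is \Q -Cartier, and let $K_{X}+\Delta+D$ be Cartier.
This divisor is basepoint free if $D \cdot C \geq n$ for all $C$, and
very ample if $D \cdot C \geq n+1$ for all $C$.}

(ii) (Gubeladze \cite{Gubeladze}, with the constant of Haase and
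Hofmann \cite{HH}) \emph{A line bundle $L$ with $L \cdot C \geq
2n(n+1)$ for all $C$ is projectively normal.}

\vspace{10 pt}

Here we prove both statements for all spherical varieties, and carry
the second one on to higher syzygies.  We work over the complex
numbers.  Let $G$ be a connected reductive group with Borel subgroup
$B$.  A normal $G$-variety is \emph{spherical} if $B$ has a dense
orbit, and its \emph{rank} is the rank of the group of weights of
$B$-eigenfunctions in its function field.  Toric varieties, flag
varieties, determinantal varieties, and normal equivariant
compactifications of reductive groups and symmetric spaces are all
spherical.  A projective spherical variety has finitely many $B$-stable
irreducible curves, which we call \emph{$B$-curves}.

\begin{theorem} \label{Main}
Let $X$ be a projective spherical variety of dimension $n \geq 1$ and
rank $r$, and put
\[ c \ = \ 2(r+1)(2n-r). \]
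Let $L$ be a line bundle on $X$, and let $p \geq 0$.

{\rm (i)} If $L \cdot C \geq (p+1)c$ for all $B$-curves $C$, then $L$
is very ample and has property $N_{p}$.

{\rm (ii)} If $L \cdot C > c+2n$ for all $B$-curves $C$, then the ring
$\bigoplus_{j \geq 0} H^{0}(X,L^{j})$ is Koszul.
\end{theorem}

The constant $c$ is linear in $n$ when the rank is bounded.  It never
exceeds $2n(n+1)$, its value in the toric case $r=n$.  There is also an
adjoint form, in the manner of Mukai's conjecture: if $(X,\Delta)$ is
log canonical and $D \cdot C \geq (p+1)c+2n$ for all $B$-curves, then
$K_{X}+\Delta+D$ has property $N_{p}$ whenever it is Cartier.  This
follows from (i), because the extremal rays of a log canonical pair
have length at most $2n$ \cite[Theorem 1.1]{FujinoLC}.

Part (i) is a consequence of a vanishing theorem.  For a globally
generated vector bundle $E$, write $M_{E}$ for the kernel of
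$H^{0}(X,E) \otimes \O_{X} \to E$.

\begin{theorem} \label{Main'}
Let $X$ and $c$ be as in Theorem {\rm \ref{Main}}, and let $A$ be a \Q
-Cartier \Q -divisor with $A \cdot C \geq 1$ for all $B$-curves $C$.
Let $L_{1}, \ldots, L_{q}$ and $N$ be line bundles such that each
$L_{j}-2nA$ is ample and $N-qcA$ is nef.  Then
\[ H^{i}(X, M_{L_{1}} \otimes \cdots \otimes M_{L_{q}} \otimes N) \ = \
0 \quad \mbox{for all } i>0. \]
\end{theorem}

For freeness and very ampleness we obtain the exact toric bounds.

\begin{theorem} \label{Sharp}
Let $X$ be a projective spherical variety of dimension $n$ with $X
\not\cong \P^{n}$.  Let $(X,\Delta)$ be a log canonical pair, and let
$N$ be a Cartier divisor numerically equivalent to $K_{X}+\Delta+D$.
Then $N$ is basepoint free if $D \cdot C \geq n$ for all $B$-curves
$C$, and very ample if $D \cdot C \geq n+1$ for all $B$-curves $C$.
\end{theorem}

A $G$-stable boundary $\Delta$ with $K_{X}+\Delta$ \Q -Cartier is
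always log canonical, so Theorem \ref{Sharp} contains the theorems of
Fujino and Payne in characteristic zero.  Quadrics show that neither
bound can be lowered by one.  We do not expect the constant $c$ to be
sharp, and our methods do not settle Fujita's very ampleness conjecture
for general varieties.

\vspace{5 pt}

Gubeladze divides a polytope into a deep part and a layer along the
boundary, and treats the layer by induction on the faces.  We keep this
plan and replace each step by a cohomological one.  The curve condition
produces $n$ algebraically independent rational functions whose poles
are bounded by a divisor of class $2A$, although $A$ itself need not be
integral.  These functions give a divisor on $X \times X$ that is
singular along the diagonal, and this divisor accounts for the sections
lying in a multiplier ideal cosupported on the boundary.  The quotient
by that ideal is filtered by sheaves of adjoint type on smaller orbit
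closures.  To make the induction apply to tensor products of kernel
bundles, we work with the class of sheaves obtained from adjoint
bundles by direct images, extensions and direct summands.

\vspace{5 pt}

The numerical form of the toric theorems goes back to Musta\c{t}\u{a}
\cite{Mustata} in the smooth case, and Gonz\'alez and Zhu extended it
to jets \cite{GZ}.  For \emph{multiples} of an ample Cartier divisor,
property $N_{p}$ on toric varieties is due to Hering, Schenck and Smith
\cite{HSS}, and Pasquier proved a very ampleness bound on horospherical
varieties \cite{Pasquier}.  The use of vanishing theorems along the
diagonal comes from Bertram, Ein and Lazarsfeld \cite{BEL} and from
Lazarsfeld, Pareschi and Popa \cite{LPP}, who work on smooth varieties.
We know of no earlier criterion for projective normality, in terms of
degrees on curves alone, that applies to all spherical varieties.

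\vspace{5 pt}

\noindent \textbf{Example} One might hope to deduce projective
normality from the toric case, by multiplying highest weight vectors
and applying Gubeladze's theorem to the moment polytope.  This fails
already for $X=\P^{2}$ and $G=\mathrm{SO}_{3}$.  Let $q$ be the
invariant quadratic form and $s$ the linear $B$-eigenvector.  The
highest weight vectors in $H^{0}(\O(\ell))$ are the $s^{\ell-2j}q^{j}$.
If $\ell$ is odd, then $q^{\ell} \in H^{0}(\O(2\ell))$ is not a product
of two of them, however large $\ell$ is.  The vertex of the moment
polytope corresponding to $q$ is not a lattice point.  In our proof,
$q^{\ell}$ belongs to the deep part, because it vanishes to high order
along the boundary conic.

\section{Preliminaries}

All varieties are irreducible.  Let $T \subset B$ be a maximal torus,
$U \subset B$ the unipotent radical, and $B^{-}$ the opposite Borel
subgroup.  After replacing $G$ by a finite cover, every line bundle on
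a normal $G$-variety can be linearized.  We use the following standard
facts about a projective spherical variety $X$.

\begin{itemize}
\item[(S1)] There are finitely many $B$-orbits.  Each $G$-orbit closure
is normal and spherical, and a proper one has smaller rank than $X$.
The sections of a line bundle form a multiplicity free $G$-module
\cite[Chapters 3 and 5]{Timashev}.

\item[(S2)] On any projective $B$-variety, an effective $1$-cycle is
rationally equivalent to an effective sum of $B$-stable curves
\cite{Hirschowitz}.  Thus a lower bound on the degrees of the
$B$-curves holds for all curves if it is nonnegative, and a \Q -Cartier
divisor on $X$ that is positive on the $B$-curves is ample.

\item[(S3)] There is a projective equivariant \emph{toroidal
resolution} $\mu: \tilde{X} \to X$, which is an isomorphism over the
open orbit.  The complement $\partial$ of the open orbit in $\tilde{X}$
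is a simple normal crossing divisor whose strata are the proper orbit
closures.  The remaining $B$-stable prime divisors $D_{i}$ contain no
orbit.  The divisor $-(K_{\tilde{X}}+\partial)$ is basepoint free and
linearly equivalent to $\sum m_{i}D_{i}$ with all $m_{i}>0$ \cite{BB},
\cite{Brion97}.
\end{itemize}

Until the end of Section 3, $A$ is a \Q -Cartier \Q -divisor on $X$
with $A \cdot C \geq 1$ for all $B$-curves $C$.  Every orbit closure
inherits this hypothesis.

Let $x$ be a $B$-fixed point, and choose $k$ with $kA$ very ample.
Since $H^{0}(X,kA)$ is spanned by the $U$-translates of its
$B^{-}$-eigenvectors, one such eigenvector $s$ does not vanish at $x$.
Put $A_{x}=\frac{1}{k}\dv(s)$ and $H=\lfloor 2A_{x} \rfloor$.  The
reflexive sheaf $\O(H)$ is linearized, and it is invertible on a
$G$-stable open set $X_{1}$ containing $x$ and the smooth locus.  The
smoothness of $B$-curves is known \cite{Brion93}.  We need a version
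with control of the poles.

\begin{lemma} \label{curves}
Let $C$ be a $B$-curve through $x$.  Then $C$ has a single branch at
$x$, and there is a rational function $\varphi$ on $X$ with
$\dv(\varphi)+H \geq 0$ that has a simple zero on that branch.
\end{lemma}

Proof.  By (S1), $B$ acts nontrivially on $C$, so the normalization of
$C$ is $\P^{1}$.

\emph{Case {\rm 1:} $U$ acts trivially on $C$.}  Let $\tau$ be a
coordinate on $\P^{1}$ that is a $T$-eigenfunction and vanishes at a
point over $x$.  The section $s$ vanishes only at $\tau=\infty$, to
order $\delta=kA \cdot C \geq k$.  In particular there is one branch at
$x$.  Restriction to $C$ factors through the $U$-coinvariants of
$H^{0}(X,kA)$, so its image is spanned by the restrictions of
$B^{-}$-eigenvectors.  The nonzero ones are multiples of $\tau^{j}s$.
Since $kA$ is very ample, the exponents $j$ that occur include $\delta$
and have greatest common divisor $1$.  Hence there is a rational
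$B^{-}$-eigenfunction $\varphi$ with the same weight as $\tau$.  An
eigenfunction is determined up to a scalar by its weight, so
$\varphi^{\delta}s$ is a regular section restricting to a nonzero
multiple of $\tau^{\delta}s$.  Therefore $\dv(\varphi)+A_{x} \geq 0$,
and $\varphi$ restricts to a nonzero multiple of $\tau$.

\emph{Case {\rm 2:} $U$ acts nontrivially on $C$.}  Then some simple
root subgroup $U_{\alpha}=\{u(t)\}$ acts nontrivially.  It has a single
fixed point on $\P^{1}$, so there is one branch at $x$, and $C
\setminus \{x\}$ is a $U_{\alpha}$-orbit.  It follows that $C \subset
X_{1}$.

We claim that, for $z$ in the open $B^{-}$-orbit, the curve $t \mapsto
u(t)z$ meets the union of the $B^{-}$-stable divisors transversally and
at most twice.  Let $Q$ be the parabolic subgroup generated by $B^{-}$
and $U_{\alpha}$.  The elements of $Q$ that keep $z$ in the open
$B^{-}$-orbit form, in $B^{-} \backslash Q \cong \P^{1}$, an open orbit
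of the stabilizer $Q_{z}$.  Such an orbit omits at most two points.
The orbit map $Q \to X$ is smooth, so the preimage of a reduced
$B^{-}$-stable divisor is reduced.  This proves the claim.

Let $F=2A_{x}-H$, and let $\sigma$ be the canonical section of a
multiple $mF$ that is Cartier on $X_{1}$.  Then $u(t)^{-1}\sigma$ is a
polynomial in $t$.  The coefficients of $F$ are less than $1$, so by
the claim the value of this polynomial at a general point $z$ has fewer
than $2m$ zeros.  Its degree is therefore less than $2m$.  Evaluating
at a point of $C \setminus \{x\}$, and using $\sigma(x) \neq 0$, we get
$F \cdot C < 2 \leq 2A \cdot C$.  Thus $H \cdot C>0$.

In the same way, the canonical section $\sigma_{H}$ of $\O(H)$ gives a
polynomial $h(t)$ of degree $H \cdot C$ on $C \setminus \{x\}$.  The
function $\varphi=(u(1)^{-1}\sigma_{H}-\sigma_{H})/\sigma_{H}$
restricts to $(h(t+1)-h(t))/h(t)$, which has a simple zero at
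$t=\infty$.  \hfill $\Box$

\begin{lemma} \label{functions}
{\rm (i)} If $\pi$ is the blowup of $x$, with exceptional Cartier
divisor $E_{x}$, then $\pi^{*}A-E_{x}$ is nef.

{\rm (ii)} There are algebraically independent rational functions
$\varphi_{1}, \ldots, \varphi_{n}$ on $X$ with
$\dv(\varphi_{i})+2A_{x} \geq 0$.
\end{lemma}

Proof.  By Lemma \ref{curves}, $E_{x}$ has degree $0$ or $1$ on the
strict transform of a $B$-curve.  It is negative on the contracted
curves, so (i) follows from (S2).

For (ii), consider the common zeros in $X_{1}$ of the sections of
$\O(H)$ that vanish at $x$.  They form a $B$-stable set.  If it had a
component of positive dimension through $x$, then cutting its closure
repeatedly by $B$-eigensections of $kA$ vanishing at $x$ would produce
a $B$-curve through $x$, contrary to Lemma \ref{curves}.  So the
rational map defined by $H^{0}(X,\O(H))$ is quasi-finite at $x$.
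\hfill $\Box$

\vspace{10 pt}

We next introduce the sheaves on which the induction runs.  For
multiplier ideals $\J(\cdot)$ and vanishing theorems we refer to
\cite[Chapter 9]{Lazarsfeld}.  Let $P$ be a \Q -divisor on a smooth
projective variety $Z$.  A line bundle $N$ on $Z$ is
\emph{$P$-adjoint}, with \emph{boundary} $\Phi$, if $(Z,\Phi)$ is klt
and $N-K_{Z}-\Phi-P$ is nef and big.

For a projective variety $S$ and a \Q -Cartier \Q -divisor $P$ on $S$,
let $\CC(S,P)$ be the smallest class of coherent sheaves that is closed
under extensions and direct summands, and that contains $h_{*}N$
whenever $h:Z \to S$ is a morphism from a smooth projective variety and
$N$ is $h^{*}P$-adjoint.  These classes have the following properties.

\begin{itemize}
\item[(C1)] The sheaves in $\CC(S,0)$ have no higher cohomology, and
$\CC(S,P+P') \subset \CC(S,P)$ when $P'$ is nef.

\item[(C2)] If $h:S' \to S$ is a morphism and $\mathcal{F} \in
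\CC(S',h^{*}P)$, then $R^{i}h_{*}\mathcal{F}=0$ for $i>0$ and
$h_{*}\mathcal{F} \in \CC(S,P)$.

\item[(C3)] If $Z$ is smooth, $\Theta$ is effective, and
$N-K_{Z}-\Theta-P$ is nef and big, then $N \otimes \J(\Theta)$ is the
direct image of a $\nu^{*}P$-adjoint line bundle under any log
resolution $\nu$ of $\Theta$.  In particular it lies in $\CC(Z,P)$.
\end{itemize}

\noindent For the generators, (C1) and (C2) follow from the absolute
and relative Kawamata--Viehweg theorems, and the conclusions pass to
extensions and summands.  Property (C3) is the definition of the
multiplier ideal.

\begin{lemma} \label{layer}
Let $\Xi$ be an effective nef \Q -divisor on $Z$, and let $N$ be
$(P+\Xi)$-adjoint with boundary $\Phi$.  Put $\J=\J(\Phi+\Xi)$.  Then
$N/\J N$ has a finite filtration with quotients $h_{*}N'$, where $h:Z'
\to Z$ maps a smooth projective variety into the zero set of $\J$, and
$N'$ is $h^{*}P$-adjoint.
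\end{lemma}

Proof.  Choose a log resolution $\nu:\hat{Z} \to Z$ and an effective
divisor $F$ such that $\nu^{*}(N-K_{Z}-\Phi-P-\Xi)-\epsilon F$ is ample
for all small $\epsilon>0$, with all the divisors involved having
simple normal crossings.  Write $K_{\hat{Z}}+\hat{\Phi}=
\nu^{*}(K_{Z}+\Phi)$, and set
\[ \Phi_{s} \, = \, \hat{\Phi}+\epsilon F+s\nu^{*}\Xi, \qquad N_{s} \,
= \, \nu^{*}N-\lfloor \Phi_{s} \rfloor \qquad (0 \leq s \leq 1). \]
For small $\epsilon$ we have $\nu_{*}N_{0}=N$ and $\nu_{*}N_{1}=\J N$.
At each of the finitely many $s>0$ where $N_{s}$ changes, it drops by a
reduced divisor $E_{1}+\cdots+E_{m}$.  Remove these components one at a
time.  The successive quotients are the line bundles
\[ N'_{j} \ = \ (N_{s}+E_{1}+\cdots+E_{j})|_{E_{j}}. \]
By adjunction, $N'_{j}$ is the sum of $K_{E_{j}}$, the pullback of $P$,
the restriction of the boundary $\{\Phi_{s}\}+E_{1}+\cdots+E_{j-1}$,
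and an ample class.  Lowering the coefficients equal to $1$ slightly
shows that $N'_{j}$ is adjoint for the pullback of $P$.

The higher direct images of $N_{1}$ and of all the $N'_{j}$ vanish.  So
the chain pushes forward to a filtration of $N/\J N$ with quotients
$\nu_{*}N'_{j}$.  Each of these is torsion free on $\nu(E_{j})$, so it
is zero unless $\nu(E_{j})$ lies in the zero set of $\J$.  \hfill
$\Box$

\vspace{10 pt}

The first part of the next lemma is well known; compare \cite[Section
5]{AB}.

\begin{lemma} \label{ideals}
{\rm (i)} Both $X$ and its toroidal resolution carry a klt boundary
$\Delta_{0}$ with $K+\Delta_{0} \sim_{\Q} 0$.

{\rm (ii)} We have $\O_{X} \in \CC(X,0)$, and $\mathcal{I}_{Y} \in
\CC(X,-A)$ for every proper orbit closure $Y$.
\end{lemma}

Proof.  With the notation of (S3), let $\Psi$ be half of a general
member of $|-2(K_{\tilde{X}}+\partial)|$.  The pair
$(\tilde{X},\partial+\Psi)$ is log canonical, and its log canonical
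centers are the strata of $\partial$.  Let $H'$ be an effective ample
$B$-stable divisor containing $\partial$.  No $D_{i}$ contains a
stratum, so for small $\eta>0$ the divisor
\[ \partial+(1-\eta)\Psi+\eta \sum m_{i}D_{i}-\eta^{2}H' \]
is a klt boundary.  Its sum with $K_{\tilde{X}}$ is \Q -linearly
equivalent to $-\eta^{2}H'$.  Thus $\O_{\tilde{X}}$ is $0$-adjoint, and
$\O_{X} \in \CC(X,0)$.  Adding a general effective \Q -divisor of class
$\eta^{2}H'$ gives $\Delta_{0}$ on $\tilde{X}$, and we push it forward
to $X$.

For $k \gg 0$, take a general member of $|kA|$ containing $Y$, and let
$F$ be $n$ times its pullback.  Put
$\Theta=(1-\eta)(\partial+\Psi)+\eta(\Delta_{0}+F)$, and fix a log
resolution dominating the blowups of the strata.  The coefficients of
the crepant pullback of $\Theta$ have the form $(1-\eta)a+\eta b$,
where $a \leq 1$ comes from $\partial+\Psi$ and $b$ from
$\Delta_{0}+F$.  For small $\eta$ such a coefficient is less than $2$,
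and it is at least $1$ exactly when $a=1$ and $b \geq 1$.  In that case
the center is a stratum contained in $F$, hence in $\mu^{-1}(Y)$.
Conversely, the blowup of any stratum in $\mu^{-1}(Y)$ has $a=1$ and $b
\geq 1$.  So $\J(\Theta)$ is the radical ideal of $\mu^{-1}(Y)$.  It
lies in $\CC(\tilde{X},-\mu^{*}A)$ for small $\eta$ by (C3), and its
direct image is $\mathcal{I}_{Y}$.  \hfill $\Box$

\vspace{5 pt}

Remark.  Any $G$-stable boundary on $X$ is at most
$\mu_{*}(\partial+\Psi)$.  This justifies the assertion following
Theorem \ref{Sharp}.

\vspace{5 pt}

For $t \in \Q$, call a vector bundle $E$ on $X$ \emph{$t$-positive} if
\[ f^{*}E \otimes \CC(S,P) \ \subset \ \CC(S,P+tf^{*}A) \]
for every morphism $f:S \to X$ from a projective variety and every $P$.
By (C2) and the projection formula, it is enough to test this on
$P$-adjoint line bundles, with $S$ smooth.  A line bundle $L$ with
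$L-tA$ nef is $t$-positive, and the tensor product of a $t$-positive
and a $t'$-positive bundle is $(t+t')$-positive.

The following proposition treats the deep part.

\vspace{10 pt}

\noindent \textbf{Proposition} \emph{Let $E$ be $t$-positive with
$t>2n$.  Let $Y \subset X$ be an orbit closure of dimension $d \geq 1$,
with toroidal resolution $\mu:\tilde{Y} \to Y$, and put $V=H^{0}(Y,E)$.
Let $g:Z \to \tilde{Y}$ be a morphism from a smooth projective variety
whose image meets the open orbit, and put $f=\mu g$.  Let $N$ be
$(P+4df^{*}A)$-adjoint with boundary $\Phi$.  Then there are an
effective \Q -divisor $\Xi \equiv 4df^{*}A$ and a subsheaf $\mathcal{G}
\subset V \otimes N$ such that}

(a) \emph{$\J(\Phi+\Xi)$ is trivial over the open orbit of $Y$;}

(b) \emph{the image of the evaluation map $\mathcal{G} \to f^{*}E
\otimes N$ contains $f^{*}E \otimes N \otimes \J(\Phi+\Xi)$;}

(c) \emph{the kernel of this map lies in $\CC(Z,P)$.}

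\vspace{10 pt}

Proof. \emph{Step {\rm 1:} a divisor singular along the graph.}  Let
$W$ be the blowup of $\tilde{Y} \times Z$ along the graph of $g$, with
projections $p_{1}$ and $p_{2}$.  The exceptional divisor $\pi:\Sigma
\to Z$ is the bundle of lines in $g^{*}T_{\tilde{Y}}$.  When $d=1$, it
is the graph itself.

By Lemma \ref{functions}, applied to $Y$, there are an effective \Q
-divisor $A' \equiv 2\mu^{*}A$ and algebraically independent functions
$\varphi_{1}, \ldots, \varphi_{d}$ on $\tilde{Y}$ with
$\dv(\varphi_{i})+A' \geq 0$.  Put
$\varphi_{0}=\varphi_{1}+\cdots+\varphi_{d}$.  Along any prime divisor,
the order of pole of $\mathrm{d}\varphi_{i}$ is at most twice that of
$\varphi_{i}$.  Hence
\[ R \ = \ \dv(\mathrm{d}\varphi_{1} \wedge \cdots \wedge
\mathrm{d}\varphi_{d})+2dA' \]
is effective.  With $\Delta_{0}$ as in Lemma \ref{ideals}, we have
$R+\Delta_{0} \equiv 4d\mu^{*}A$.  After translating all of these data
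by a general element of $G$, the image of $g$ is not contained in the
support of $A'+R+\Delta_{0}$.

The function $p_{1}^{*}\varphi_{i}-p_{2}^{*}g^{*}\varphi_{i}$ then
vanishes to order exactly one along $\Sigma$.  Its leading term is
$\mathrm{d}\varphi_{i}$, regarded as a rational section of
$\O_{\Sigma}(1)$.  So
\[ \Gamma_{i} \ = \ \dv(p_{1}^{*}\varphi_{i}-p_{2}^{*}g^{*}\varphi_{i})
+p_{1}^{*}A'+p_{2}^{*}g^{*}A'-\Sigma \]
is effective, does not contain $\Sigma$, and restricts to
$\dv(\mathrm{d}\varphi_{i})+2\pi^{*}g^{*}A'$ on $\Sigma$.  Put
$\Gamma=\frac{d}{d+1}(\Gamma_{0}+\cdots+\Gamma_{d})$.  We claim that,
for any \Q -divisor $\Phi'$ on an open subset of $Z$, not necessarily
effective,
\begin{equation} \label{subklt}
(Z,\Phi') \mbox{ sub-klt} \ \Longrightarrow \ (\Sigma,\,
\Gamma|_{\Sigma}-\pi^{*}g^{*}R+\pi^{*}\Phi') \mbox{ sub-klt}
\end{equation}
over that open subset.

Indeed, the frame $\mathrm{d}\varphi_{1}, \ldots,
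\mathrm{d}\varphi_{d}$ identifies $\Sigma$ birationally with $Z \times
\P^{d-1}$, and takes $\Gamma_{0}, \ldots, \Gamma_{d}$ to constant
hyperplanes $H_{0}, \ldots, H_{d}$ in general position.  Fix $j$, and
consider the logarithmic volume form on $\P^{d-1}$ with poles along the
$H_{i}$ for $i \neq j$.  Since $\omega_{\Sigma/Z} \cong \O(-d) \otimes
\pi^{*}g^{*}\omega_{\tilde{Y}}$, its divisor as a rational section of
$\omega_{\Sigma/Z}$ is $\pi^{*}g^{*}R-\sum_{i \neq j}
\Gamma_{i}|_{\Sigma}$.  Averaging over $j$ shows that the pair on the
right of (\ref{subklt}) is crepant birational to the product of
$(Z,\Phi')$ with the klt pair $(\P^{d-1},\frac{d}{d+1}\sum H_{i})$.
This proves the claim.

\vspace{5 pt}

\emph{Step {\rm 2:} averaging over the group.}  Let $Y^{\circ}$ be the
open orbit and $Z^{\circ}=f^{-1}(Y^{\circ})$.  Choose $m$ so that
$F=\frac{1}{m}(R+\Delta_{0})$ is a klt boundary on $Y^{\circ}$.  If
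$(Z^{\circ},\Phi')$ is klt, then so is $(Z^{\circ},\Phi'+g^{*}(\gamma
F))$ for general $\gamma \in G$.  To see this, pull back the product
pair by the smooth morphism
\[ G \times Z^{\circ} \to Y^{\circ} \times Z^{\circ}, \qquad (\gamma,z)
\mapsto (\gamma^{-1}g(z),z), \]
and restrict to a general fiber over $G$.

Apply this $m$ times, starting from $\Phi$, and replace $\Gamma$, $R$
and $\Delta_{0}$ by the averages of the divisors constructed from the
$m$ general translates so obtained.  Their numerical classes are
unchanged, and (\ref{subklt}) still holds because being sub-klt is a
convex condition.  Now $\Xi=g^{*}(R+\Delta_{0})$ satisfies (a).

\vspace{5 pt}

\emph{Step {\rm 3:} lifting from the graph.}  Put
$\Theta=\Gamma+p_{1}^{*}\Delta_{0}+p_{2}^{*}\Phi$.  If $u$ is a local
section of $\J(\Phi+\Xi)$, then (\ref{subklt}) applies to
$\Phi'=\Phi+\Xi-\dv(u)$, and says that $\pi^{*}u$ lies in
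$\J(\Sigma,\Theta|_{\Sigma})$.  Thus
\begin{equation} \label{contains}
\J(\Phi+\Xi) \ \subset \ \pi_{*}\J(\Sigma,\Theta|_{\Sigma}).
\end{equation}
By the proof of the restriction theorem \cite[Theorem
9.5.1]{Lazarsfeld}, there is an adjoint ideal $\mathcal{A} \subset
\O_{W}$ for which restriction to $\Sigma$ gives an exact sequence
\begin{equation} \label{adjoint}
0 \to \J(\Theta)(-\Sigma) \to \mathcal{A} \to
\J(\Sigma,\Theta|_{\Sigma}) \to 0.
\end{equation}
The graph has codimension $d$, so
\[ K_{W}+\Sigma+\Theta \ \equiv \ 2d\,p_{1}^{*}\mu^{*}A
+p_{2}^{*}(K_{Z}+\Phi+2df^{*}A). \]
Since $t>2d$, the class
\[ (t-2d)\,p_{1}^{*}\mu^{*}A+p_{2}^{*}(N-K_{Z}-\Phi-P-2df^{*}A) \]
is nef and big.  By (C3), the sheaf $p_{2}^{*}N \otimes
\J(\Theta)(-\Sigma)$ lies in $\CC(W,p_{2}^{*}P-t\,p_{1}^{*}\mu^{*}A)$.
Its tensor product with $p_{1}^{*}\mu^{*}E$ therefore lies in
$\CC(W,p_{2}^{*}P)$.

Tensor (\ref{adjoint}) with $p_{1}^{*}\mu^{*}E \otimes p_{2}^{*}N$ and
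push it forward to $Z$.  By (C2), we get an exact sequence
\[ 0 \to \mathcal{K} \to \mathcal{G} \to f^{*}E \otimes N \otimes
\pi_{*}\J(\Sigma,\Theta|_{\Sigma}) \to 0 \]
with $\mathcal{K} \in \CC(Z,P)$.  Here $\mathcal{G}$ is a subsheaf of
$p_{2*}(p_{1}^{*}\mu^{*}E \otimes p_{2}^{*}N)=V \otimes N$, and the
surjection is evaluation.  With (\ref{contains}), this proves (b) and
(c).  \hfill $\Box$

\section{Proof of Theorems \ref{Main} and \ref{Main'}}

Both theorems follow from one statement:

\vspace{5 pt}

\noindent $(*)$ \emph{If $E$ is $t$-positive for some $t>2n$, then $E$
is globally generated and $M_{E}$ is $(-c)$-positive.}

\vspace{5 pt}

Let $Y$ be an orbit closure.  By Lemma \ref{ideals} and (C1),
$H^{1}(X,E \otimes \mathcal{I}_{Y})=0$, so every section of $E|_{Y}$
extends to $X$.  If $Y$ is a point, this shows that $E$ is generated
there.  Otherwise, apply the Proposition with $Z$ a point of the open
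orbit of $Y$.  Part (b) says that $E|_{Y}$ is generated at that point.
Hence $E$ is globally generated, and $M_{E}|_{Y}$ is the direct sum of
$M_{E|_{Y}}$ and a trivial bundle.

If $Y$ has dimension $d$ and rank $\rho$, put
\[ c(Y) \ = \ 4\,\big(d+(d-1)+\cdots+(d-\rho)\big). \]
Then $c(X)=c$.  For an orbit closure $Y' \subsetneq Y$, both the
dimension and the rank drop, so $c(Y') \leq c(Y)-4d$.

Let $f:Z \to X$ be a morphism from a smooth projective variety, and let
$Y$ be the closure of $G \cdot f(Z)$.  We show by induction on $d=\dim
Y$ that
\begin{equation} \label{induction}
N \mbox{ is } (P+c(Y)f^{*}A)\mbox{-adjoint} \ \Longrightarrow \
f^{*}M_{E} \otimes N \in \CC(Z,P).
\end{equation}
This will prove $(*)$.  If $d=0$, then $f^{*}M_{E}$ is trivial.
Suppose $d \geq 1$.  By (C2) and (C3), we may replace $Z$ by a
birational model and assume that $f$ lifts to the toroidal resolution
of $Y$.  Put $M=f^{*}M_{E|_{Y}}$.  It suffices to show that $M \otimes
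N \in \CC(Z,P)$.

Take $V$, $\Xi$ and $\mathcal{G}$ from the Proposition, and put
$N_{1}=N \otimes \J(\Phi+\Xi)$.  By (C3), $N_{1} \in \CC(Z,P)$.  By
Lemma \ref{layer} and (a), the sheaf $N/N_{1}$ is filtered by direct
images of line bundles that are adjoint for the pullback of
$P+(c(Y)-4d)f^{*}A$, on varieties mapping into smaller orbit closures.
Since $M$ is a summand of $f^{*}M_{E}$, the induction hypothesis and
(C2) give
\begin{equation} \label{quotient}
M \otimes (N/N_{1}) \ \in \ \CC(Z,P).
\end{equation}

Now consider the sheaf
\[ \mathcal{Q} \ = \ \{ (a,b) \in \mathcal{G} \oplus (V \otimes N_{1})
\ | \ a \mbox{ and } b \mbox{ have the same image in } f^{*}E \otimes N
\}. \]
By (b), it surjects onto $V \otimes N_{1}$, and by (c) the kernel lies
in $\CC(Z,P)$.  So $\mathcal{Q} \in \CC(Z,P)$.  The inclusion $M
\otimes N_{1} \subset M \otimes N$ factors as
\[ M \otimes N_{1} \stackrel{u}{\longrightarrow} \mathcal{Q}
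\stackrel{v}{\longrightarrow} M \otimes N, \qquad u(b)=(0,b), \quad
v(a,b)=b-a. \]
Let $\mathcal{Q}'$ be the pushout of this inclusion along $u$.  It is
an extension
\[ 0 \to \mathcal{Q} \to \mathcal{Q}' \to M \otimes (N/N_{1}) \to 0, \]
so it lies in $\CC(Z,P)$ by (\ref{quotient}).  The map $v$ and the
identity of $M \otimes N$ together define a retraction of
$\mathcal{Q}'$ onto $M \otimes N$.  Thus $M \otimes N$ is a direct
summand of $\mathcal{Q}'$.  This proves (\ref{induction}), and with it
$(*)$.

\vspace{5 pt}

In Theorem \ref{Main'}, each $L_{j}$ is $t$-positive for some $t>2n$,
and $N$ is $qc$-positive.  By $(*)$, the bundle $M_{L_{1}} \otimes
\cdots \otimes M_{L_{q}} \otimes N$ is $0$-positive.  Since $\O_{X} \in
\CC(X,0)$, it lies in $\CC(X,0)$ and has no higher cohomology.

\vspace{5 pt}

For Theorem \ref{Main}, let $\ell$ be the least degree of $L$ on a
$B$-curve, and take $A=L/\ell$.  Note that $c \geq 4n$.  If $\ell \geq
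(p+1)c$, then Theorem \ref{Main'} gives $H^{1}(M_{L}^{\otimes q}
\otimes L^{j})=0$ for $0 \leq q \leq p+1$ and $j \geq 1$.  The same
holds for the direct summand $\bigwedge^{q}M_{L} \otimes L^{j}$, and
this vanishing implies property $N_{p}$ \cite[Section 1]{EL}.  In
particular the section ring of the ample bundle $L$ is generated in
degree one, so $L$ is very ample.

Suppose instead that $\ell>c+2n$.  Following Lazarsfeld and Pareschi
\cite{Pareschi}, put $E_{0}=L$ and $E_{h+1}=M_{E_{h}} \otimes L$.  By
$(*)$ and induction, every $E_{h}$ is $(\ell-c)$-positive and globally
generated, and $H^{1}(E_{h} \otimes L^{j})=0$ for $j \geq 0$.  Let
$\mathcal{R}$ be the section ring of $L$, and put
$\mathcal{R}_{h}=\bigoplus_{j \geq 0}H^{0}(E_{h} \otimes L^{j})$.  We
obtain exact sequences of graded modules
\[ 0 \to \mathcal{R}_{h+1}(-1) \to H^{0}(E_{h}) \otimes \mathcal{R} \to
\mathcal{R}_{h} \to 0. \]
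Since $\mathcal{R}_{0}(-1)$ is the maximal homogeneous ideal of
$\mathcal{R}$, they splice to a linear resolution of the residue field.
So $\mathcal{R}$ is Koszul.  \hfill $\Box$

\section{Appendix: Proof of Theorem \ref{Sharp}}

Lemma \ref{functions}(i) says that $A$ has Seshadri constant at least
$1$ at each $B$-fixed point.  Demailly's argument \cite[Section
5.1]{Lazarsfeld} turns a strict bound of this kind into separation of
jets at a smooth point.  Two things remain to be done: we must treat
singular points, and we must identify $\P^{n}$ as the only borderline
case.

\begin{lemma} \label{volume}
Suppose $A \cdot C \geq 1$ for all $B$-curves $C$, and $X \not\cong
\P^{n}$.  Then $A^{n}>1$.
\end{lemma}

Proof.  Suppose $A^{n} \leq 1$.  By Lemma \ref{functions}(i), every
$B$-fixed point has multiplicity one, and so is smooth.  The singular
locus is closed and $B$-stable, so it is empty by Borel's fixed point
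theorem.  Only $\P^{n}$ has an extremal ray of length $n+1$
\cite{CMSB}, so $K_{X}+nA$ is nef.

The Lie algebra of $B$ provides $n$ generically independent vector
fields, all vanishing at a $B$-fixed point $x$.  Their wedge product
defines an anticanonical divisor of multiplicity at least $n$ at $x$.
Intersecting its strict transform with $(\pi^{*}A-E_{x})^{n-1}$ gives
$-K_{X} \cdot A^{n-1} \geq n$.  Thus $(K_{X}+nA) \cdot A^{n-1} \leq 0$,
and $-K_{X} \equiv nA$.  Now $X$ is a Fano manifold on which every
curve has anticanonical degree at least $n$.  By the theorem of
Miyaoka, Dedieu and H\"oring \cite{DH}, it is a quadric.  But then
$A^{n}=2$, a contradiction.  \hfill $\Box$

\vspace{10 pt}

\noindent \textbf{Proof of Theorem \ref{Sharp}.}  Suppose $D \cdot C
\geq n+k$ for all $B$-curves, where $k$ is $0$ or $1$, and put
$A=D/(n+k)$.  Let $x$ be a $B$-fixed point, with ideal $\m$.  We first
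show that
\begin{equation} \label{jets}
H^{0}(X,N) \to N \otimes \O_{X}/\m^{k+1} \quad \mbox{is surjective.}
\end{equation}
With $\Delta_{0}$ as in Lemma \ref{ideals}, the boundary
$\Delta_{\eta}=(1-\eta)\Delta+\eta\Delta_{0}$ is klt for $0<\eta<1$.
Given $0 \leq b<n+k$, the class $N-K_{X}-\Delta_{\eta}-bA$ is ample for
small $\eta$.  Lemma \ref{functions}(i) and Nadel vanishing then give
$H^{1}(N \otimes \J(\Delta_{\eta};\m^{b}))=0$, and this multiplier
ideal is trivial away from $x$.  So (\ref{jets}) holds if there is such
a $b$ with $\J(\Delta_{\eta};\m^{b}) \subset \m^{k+1}$ for all small
$\eta$.

\vspace{5 pt}

\emph{Case {\rm 1:} $x$ is singular.}  Work in the local ring at $x$,
and let $\mathfrak{q}$ be a reduction of $\m$ with $n$ generators.
Skoda's theorem for pairs \cite[Section 9.6]{Lazarsfeld}, applied to
$\m$ and to $\mathfrak{q}$, gives
\[ \m \cdot \J(\Delta_{\eta};\m^{n-1}) \ = \ \J(\Delta_{\eta};\m^{n}) \
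= \ \mathfrak{q} \cdot \J(\Delta_{\eta};\m^{n-1}). \]
Since $\m \neq \mathfrak{q}$, the ideal $\J(\Delta_{\eta};\m^{n-1})$ is
contained in $\m$, and so $\J(\Delta_{\eta};\m^{n}) \subset \m^{2}$.
We take $b=n+k-1$.

\vspace{5 pt}

\emph{Case {\rm 2:} $x$ is smooth and lies on $\Delta$.}  The blowup of
$x$ shows that we may take $b=n+k-\delta$ for any small $\delta>0$.

\vspace{5 pt}

\emph{Case {\rm 3:} $x$ is smooth and does not lie on $\Delta$.}  Here
we use $\Delta$ itself.  By Lemma \ref{volume}, the nef divisor
$\pi^{*}A-E_{x}$ is big, so $H^{1}(N \otimes \J(\Delta;\m^{n+k}))=0$.
This ideal equals $\m^{k+1}$ near $x$, which gives (\ref{jets}).

\vspace{5 pt}

The base locus of $N$ is closed and $B$-stable, and by (\ref{jets}) it
contains no $B$-fixed point.  So it is empty.  When $k=1$, the same
reasoning shows that the morphism defined by $N$ is unramified.  Hence
$N$ is ample, and the pairs of distinct points with the same image form
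a closed $B$-stable subset of $X \times X$.  If this set were nonempty,
it would contain a pair $(x,y)$ of $B$-fixed points, and $B$ would act
by the same character on the fibers of $N$ at $x$ and $y$.  For $mN$
very ample, the evaluations at $x$ and $y$ would then be independent
$B$-eigenvectors of the same weight in $H^{0}(X,mN)^{*}$, contrary to
(S1).  So the morphism is injective, and $N$ is very ample.  \hfill
$\Box$

\end{document}
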